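\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\w}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}{\noindent{\sc Proof:} }

\title[Explicit Enumeration of Deodhar Elements]{Explicit Enumeration of Deodhar Elements in the Classical Finite and Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
The 321,hexagon--avoiding permutations, which Stankova and West counted by a 7--term linear recurrence, are the Deodhar elements of type $A$. We extend their enumeration to all classical finite and affine Weyl groups. In type $D$ the same recurrence holds, which answers a question of Billey and Jones. In the classical affine types we classify the Deodhar elements, show that they are finite in number, and count them exactly. We also prove that the recurrence holds, up to a polynomial term, for every family obtained by attaching a growing path to the graph of a finite Coxeter group.
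\end{abstract}

\tableofcontents

\section{Introduction}

We first recall the notion which extends the 321,hexagon--avoiding permutations to an arbitrary Coxeter group. We then review what is known about its enumeration, and state our results.

\subsection{Deodhar elements.}
Let $(W,S)$ be a Coxeter system, and let $\{C'_w\}$ be the Kazhdan--Lusztig basis of its Hecke algebra \cite{KL}.

\begin{defn}
An element $w\in W$ is {\it Deodhar} (or {\it tight}) if $C'_w=C'_{t_1}\cdots C'_{t_k}$ for a reduced word $t_1\cdots t_k$ of $w$. We denote the number of such elements by $N(W)$.
\end{defn}

For these elements all the polynomials $P_{x,w}$ are given by a simple count of subwords \cite{Deo}. In a Weyl group they are the elements whose Bott--Samelson resolution is small. Billey and Warrington \cite{BW} proved that the Deodhar elements of $S_n$ are the 321,hexagon--avoiding permutations. Put $\alpha_n=N(S_n)$ and
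\begin{align*}
\Delta(z)&=1-6z+11z^2-9z^3+4z^4+4z^5-z^6,\\
(\mathcal Lu)_n&=u_n-6u_{n-1}+11u_{n-2}-9u_{n-3}+4u_{n-4}+4u_{n-5}-u_{n-6}.
\end{align*}
The theorem of Stankova and West \cite{SW} is the recurrence $\mathcal L\alpha=0$. Thus $\alpha_n$ is a linear combination of the $n$th powers of the six distinct roots $R_1,\dots,R_6$ of $z^6\Delta(1/z)$. The dominant root is $R_4\approx3.43526$.

\subsection{Earlier work.}
Within the symmetric group this theorem has been extended several times. Mansour and Stankova \cite{MS} replaced the hexagon by larger patterns. Denoncourt and Jones \cite{DJ} rederived the recurrence from heaps and treated maximally clustered permutations. Albert, Brignall, Ru\v{s}kuc and Vatter \cite{ABRV} proved that every finitely based proper subclass of the 321--avoiding permutations has a rational generating function.

Outside type $A$, tight elements were studied by Fan and Green \cite{FG}. Billey and Jones \cite{BJ} characterized them by forbidden patterns in all finite Weyl groups. Type $B_n$ reduces to type $A_n$. For type $D_n$ they gave numerical values, which are recorded for $n\le8$ in \cite{OEIS}, and they asked for a formula \cite[\S12]{BJ}. We know of no earlier classification or enumeration for the infinite families of affine Weyl groups. The larger set of fully commutative elements was described and counted by Stembridge \cite{St1,St2} and by Biagioli, Jouhet and Nadeau \cite{BJN}. The walks, peaks and zigzags used below come from these papers.

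\subsection{Enumeration of Deodhar elements.}
Put $\delta_n=N(D_n)$, $\wt\alpha_n=N(\wt A_{n-1})$ and $\wt\delta_n=N(\wt D_n)$, where $D_2=A_1\times A_1$ and $D_3=A_3$.

\begin{thm}\label{main}
A classical affine Weyl group has finitely many Deodhar elements, and the following formulas hold.
\begin{itemize}
\item[(a)] $(\mathcal L\delta)_n=0$ for $n\ge9$. More precisely,
\[\sum_{n\ge2}\delta_nz^{n-2}=\frac{4-10z+8z^2-3z^3-9z^4+3z^5+z^6}{\Delta(z)}.\]
\item[(b)] $(\mathcal L\wt\delta)_n=4n^2-30n+51$ for $n\ge12$, with the initial values tabulated below.
\item[(c)] $N(\wt B_n)=\delta_{n+1}$ for $n\ge3$, and $N(\wt C_n)=\alpha_{n+2}$ for $n\ge2$.
\item[(d)] If $Q_1,\dots,Q_5$ are the roots of $z^5-3z^4+z^3-z^2-3z-1$, then for $n\ge3$
\[\wt\alpha_n=R_1^n+\dots+R_6^n-Q_1^n-\dots-Q_5^n-2.\]
\end{itemize}
\end{thm}
\[\begin{array}{|c|r|r|r|r|r|r|r|r|}\hline
n&4&5&6&7&8&9&10&11\\ \hline\hline
\alpha_n&14&42&132&429&1426&4806&16329&55740\\
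\delta_n&48&167&575&1976&6791&23339&80197&275535\\
\wt\alpha_n&81&296&1088&3984&14465&52078&186130&661057\\
\wt\delta_n&258&882&2922&9934&33971&116532&400111&1374215\\ \hline
\end{array}\]

\smallskip
The values of $\delta_n$ for $n\le8$ agree with the known ones. Our second theorem explains why the same six roots keep appearing.

\begin{thm}\label{tails}
Let $G$ be the Coxeter graph of a finite Coxeter group, and let $G_n$ be obtained by attaching to a fixed vertex $s_0$ of $G$ an unlabelled path $s_0-s_1-\dots-s_n$. Then $N(G_n)$ is finite, and there are constants $c_i$, with $c_4>0$, and a polynomial $P$ such that for all large $n$
\[N(G_n)=c_1R_1^n+\dots+c_6R_6^n+P(n).\]
For an arbitrary finite Coxeter graph $G$ and a fixed $k$, a formula of the same shape counts the Deodhar elements of $G_n$ having at most $k$ letters in $G$.
\end{thm}

This covers, for example, the families $E_n$, $F_n$ and $H_n$ of \cite{St2}, and all three--armed stars with two arms fixed.

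The proof of Theorem~\ref{main} has three steps. In Section~\ref{heaps} we describe the heaps of type $\wt D_n$ and state which of them are Deodhar. In Section~\ref{reductions} we prove this classification by reducing every heap to a few small ones. In Section~\ref{enumeration} we turn it into linear relations among seven generating functions, and treat the remaining types. Theorem~\ref{tails} is proved in Section~\ref{extensions}.

\section{Masks and heaps}\label{heaps}

\subsection{Masks.}
Let $e_s$, $s\in S$, be the simple roots in the geometric representation of $W$ (see \cite{Hum}). A {\it mask} on a word $\w=t_1\cdots t_k$ declares each letter to be either {\it kept} or a {\it zero}. It is {\it proper} if it has a zero. We write $w$ for the product of the kept letters of $\w$, and likewise for other words.

The {\it root} of $t_j$ is obtained by applying to $e_{t_j}$ the product of the kept letters before it. The {\it sign} of $t_j$ is $\pm1$ according as this root is positive or negative. The {\it weight} of the mask is the sum of the signs of its zeros. With $v=q^{-1/2}$ and $H_w=v^{\ell(w)}T_w$, we have $C'_s=H_s+v$ and Deodhar's formula \cite{Deo}
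\begin{equation}\label{deo}
C'_{t_1}\cdots C'_{t_k}=\sum_{\text{masks}}v^{\text{weight}}H_w.
\end{equation}

Call a word {\it Deodhar} if all its proper masks have positive weight. Such a word is reduced, since a non--reduced word has a mask whose only zero is negative. By (\ref{deo}) and the defining property of $C'_w$, the Deodhar elements are the elements having a Deodhar word. We use three elementary facts.

\begin{itemize}
\item[(M1)] Commuting moves, reversal and passing to a factor all preserve the Deodhar property. For reversal, apply $H_w\mapsto H_{w^{-1}}$ to (\ref{deo}). For prefixes, extend a mask by keeping all later letters.

\item[(M2)] If a root has a nonzero coefficient at $e_s$, then generators other than $s$ cannot change its sign. Suppose that $p\in W$ involves no generator in the support of a root $\rho$. Then $p\rho=\rho$ if $p$ involves no generator adjacent to that support. Otherwise $p\rho$ has a nonzero coefficient at some generator involved in $p$.

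\item[(M3)] Suppose that, after deleting $r\ge1$ letters from $\w$, one must delete at least $r$ more to reach a reduced word. Then $\w$ is not Deodhar. Indeed, make zeros of the first $r$ letters and, reading from the left, of all other letters whose sign is negative. The kept letters form a reduced word, so the weight is at most $0$.
\end{itemize}

\begin{lem}\label{labels}
If $s$ occurs at most once in $\w$, then the signs do not depend on the labels $(\ge3)$ of the edges at $s$. If $s$ and $t$ both occur at most once, then erasing the edge between them changes no sign.
\end{lem}

\pf These letters have sign $+1$. Compute the root of any other letter by moving backwards through $\w$. By (M2), its sign is final as soon as one of these letters moves it. Whether this happens depends only on adjacency to its support, which until then contains none of these letters. \qed

\subsection{Heaps and columns.}
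We regard a word up to commuting moves as a poset, its {\it heap} \cite{St1}. The letters are called {\it cells}, later cells lie {\it above} earlier ones, and factors are convex subsets. A {\it gap} is a pair of consecutive occurrences of a generator $s$, and it {\it contains} the cells between them.

The words $ss$ and $sts$ are not Deodhar. Hence in a Deodhar word each gap of $s$ contains at least two cells adjacent to $s$ in the Coxeter graph. {\it From now on, ``heap'' means a heap with this property.} By Tits' solution of the word problem, heaps are reduced, distinct heaps give distinct elements, and the right descents of an element are the maximal cells of its heap.

Let $n\ge4$ and $m=n-1$. Arrange the generators of $\wt D_n$ in $m$ columns:
\[\{a,b\},\quad s_2,\quad\dots,\quad s_{m-1},\quad\{a',b'\}.\]
Two generators are adjacent exactly when their columns are. Columns $1$ and $m$ are the {\it forks}, and the others are {\it inner}. Omitting $b'$ gives $D_n$, and omitting $b$ as well gives $A_m$. The {\it height} $h_i$ is the number of cells in column $i$. An inner column has $h_i+1$ {\it slots}: its gaps, and the places below and above all its cells. The left and right {\it peaks} are the words
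\[\pi_1=ab,\quad\pi_j=s_j\pi_{j-1}s_j;\qquad\pi'_m=a'b',\quad\pi'_k=s_k\pi'_{k+1}s_k.\]

A gap of an inner column $i$ is a {\it left gap} if it contains no cell of column $i+1$, and a {\it right gap} if it contains no cell of column $i-1$. A heap is a {\it zigzag} if some column has a left gap next to a right gap. The following lemma is a form of the description in \cite{BJN}.

\begin{lem}\label{structure}
A zigzag is a factor of a power of $ab\,s_2\cdots s_{m-1}\,a'b'\,s_{m-1}\cdots s_2$. In any other heap, all left gaps lie in one factor $\pi_j$ which contains every cell of the columns $\le j$. Likewise all right gaps lie in one factor $\pi'_k$ which contains every cell of the columns $\ge k$, and $j<k$ if both factors are present.
\end{lem}

\pf Suppose that $\pi_j$ is a factor, with $j\geq2$. The first later letter from the columns $\le j$, if any, is $s_j$, because any other would close a gap containing only one adjacent cell. That letter $s_j$ closes a right gap. The same holds for earlier letters.

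We claim that a left gap of column $j$ spans a factor $\pi_j$. For $j=2$ it must contain $a$ and $b$, once each. For $j>2$ it contains at least two cells $s_{j-1}$, and the gaps between them are left gaps. By induction these span copies of $\pi_{j-1}$, and by the first paragraph no two of them are adjacent. So there is only one, and the claim follows. The first paragraph now gives the statement about heaps other than zigzags.

A zigzag has a factor $s_j\cdots ab\cdots s_j\cdots a'b'\cdots s_j$, or its reverse. A letter can be added at an end only if two adjacent letters separate it from its nearest occurrence. At each stage this leaves only the letters that continue the periodic word. \qed

\smallskip
In a heap which is not a zigzag, regard these two peaks as single cells of columns $j$ and $k$. Then adjacent inner columns interlace. Passing from one to the next is a step {\it up}, {\it down} or {\it level} in height. A level step at positive height is of one of two kinds, according to which column has the lowest cell.

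Next consider a fork, say the left one.
\begin{itemize}
\item If $h_2=0$, it can be filled in $4$ ways. If $h_2=1$, it can be filled in $9$ ways.
\item If column $2$ belongs to the right peak, each of $a,b$ may occur below it and above it. This gives $16$ ways.
\item Otherwise $h_2\ge2$, every gap of column $2$ contains $a$ or $b$, and neither letter occurs in two adjacent slots. So the letters alternate along the gaps, and each outer slot may continue the alternation or be empty. This gives $8$ ways. If $h_2=2$ there is a ninth way, with $\pi_1=ab$ in the gap.
\end{itemize}
Since the graph is a tree, every such choice of peaks, steps and forks defines a heap.

\subsection{Hexagons and the classification.}

\begin{defn}
A gap of an inner column $i$ has a {\it left flank} if column $i-1$ has exactly one cell in the gap, and also has cells below and above the gap. The flank consists of the cell in the gap and the nearest cells below and above. It is {\it exposed} in each of the following cases, and {\it shielded} otherwise:
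\begin{itemize}
\item $i=2$;
\item $i=3$ and $h_1\ge3$;
\item $i\ge4$ and exactly one cell of column $i-3$ lies between the two ends of the flank.
\end{itemize}
Right flanks are defined symmetrically. A gap with two flanks is the center of a {\it hexagon}.
\end{defn}

Zigzags have no hexagons. If the inner heights are at most $3$, Lemma~\ref{structure} shows that a left flank is shielded exactly when $i=3$ and $h_1=2$, or $i\ge4$ and the columns $\le i-3$ form the peak $\pi_{i-3}$. In type $A$ all flanks are exposed, and our hexagons are those of \cite{BW}.

\begin{thm}\label{class}
A heap of type $\wt D_n$ is Deodhar if and only if
\begin{itemize}
\item[(i)] every inner column has height at most $3$;
\item[(ii)] it has no factor $ab\,\pi'_2\,ab$ or $a'b'\,\pi_{m-1}\,a'b'$; and
\item[(iii)] no hexagon has two exposed flanks.
\end{itemize}
\end{thm}

In types $A$ and $D$ this gives another form of the criteria of \cite{BW,BJ}. From these papers the proof uses only the fact that {\it all heaps of types $A_5$ and $D_5$ are Deodhar}.

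\section{Reductions among heaps}\label{reductions}

\subsection{Peeling.}

\begin{lem}\label{peel}
A heap $\w$ is Deodhar in each of the following cases, where $\bu$ is Deodhar and $\pi_j$ contains all cells of the columns $\le j$.
\begin{itemize}
\item[(a)] $\w=\bu c$ or $\w=\bu ct$, where $c$ occurs only once and $t$ is adjacent to $c$. (This holds in any Coxeter group.)
\item[(b)] $\w=\bu\pi_j\tau$, where $\tau$ is empty, $t$ or $tt'$, with $t$ in column $j+1$ and $t'$ in column $j+2$.
\item[(c)] $\pi_j$ is a factor of $\w$, and replacing it by one letter of column $j$ gives a Deodhar word.
\end{itemize}
\end{lem}

\pf (a) The letter $c$ is positive, and so is $t$ when $c$ is kept. Thus $c$ and $t$ together contribute at least $0$ to the weight. This suffices if $\bu$ has a zero. If it has none, then $t$ is positive in any case, since otherwise $\w$ would have a factor $tct$.

For (b) and (c), note that the signs inside $\pi_j$ do not depend on the other letters. Call $\pi_j$ {\it active} if the product of its kept letters involves column $j$. We claim that $\pi_j$ contributes at least $1$ if it has a zero, and at least $2$ if it is inactive.

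This is clear for $j=1$. In $s_j\pi_{j-1}s_j$ the first letter is positive. The last letter is negative only if the first is kept and $\pi_{j-1}$ is inactive. If exactly one $s_j$ is kept, then $\pi_j$ is active. If both are kept, then $\pi_j$ is active exactly when $\pi_{j-1}$ is. The claim follows by induction.

By (M2), $\pi_j$ has the same effect on the signs of all other letters as a single letter of column $j$ which is kept exactly when $\pi_j$ is active. This proves (c).

In (b), if $\pi_j$ is active then the first zero of $\tau$ is positive. So $\pi_j\tau$ always contributes at least $0$, which suffices if $\bu$ has a zero. If $\bu$ has none, a proper mask can have weight $0$ only if $t$ is a zero and $t'$ is a negative zero. Then $t'$ is a right descent of $\bu$, and $\w$ has a factor $t'tt'$. This is impossible. \qed

\subsection{Cutting.}
Let $\w_{\le i}$ be the convex hull of the cells in the columns $\le i$, and define $\w_{\ge i}$ similarly. Both are factors of $\w$. Call an inner column {\it regular} if each of its gaps contains exactly one cell from each adjacent column.

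\begin{lem}\label{cut}
A heap $\w$ is Deodhar in each of the following cases. Here column $i$ is inner, and in {\rm(b)} and {\rm(c)} columns $i$ and $i+1$ are inner and regular.
\begin{itemize}
\item[(a)] $h_i\le1$, and $\w_{\le i}$, $\w_{\ge i}$ are Deodhar.
\item[(b)] $h_i=h_{i+1}=2$, and $\w_{\le i+1}$, $\w_{\ge i}$ are Deodhar.
\item[(c)] $h_i=h_{i+1}=3$, no hexagon is centered in column $i$ or $i+1$, and $\w_{\le i}$, $\w_{\ge i+1}$ are Deodhar.
\end{itemize}
The lemma remains true if the graph to the left of column $i-1$ is replaced by any Coxeter graph attached to that column.
\end{lem}

\pf Nothing below depends on that part of the graph.

(a) By (M2), the signs on either side of column $i$ can be computed in $\w_{\le i}$ and in $\w_{\ge i}$. Each side therefore contributes at least $0$. A zero in column $i$ adds $1$. If there is no such zero, then a side with a zero contributes at least $1$.

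\smallskip
For (b) and (c), put $x=s_i$ and $y=s_{i+1}$. After reversing $\w$ if necessary, their cells are ordered $x_1<y_1<x_2<y_2<\cdots$.

\smallskip
(b) Write $\w=\bu_0\br_0\,y\,\bu_1\br_1\,y\,\br_2$, where the $\bu$'s lie in the columns $\le i$ and the $\br$'s in the columns $\ge i+2$. Then
\[\w_{\le i+1}=\bu_0\,y\,\bu_1\,d\,y,\qquad\w_{\ge i}=x\,\br_0\,y\,c\,x\,\br_1\,y\,\br_2,\]
with $c$ in column $i-1$ and $d$ in column $i+2$. Fix a proper mask. Let $f$ be the contribution of $\bu_0$ and $\bu_1$, and let $g$ be that of the other letters. By (M2), $f$ can be computed in $\bu_0y\bu_1$. Hence $f\ge0$, and $f\ge1$ if $y_1$ is kept and $\bu_0\bu_1$ has a zero.

If $y_1$ is a zero, then $g$ does not depend on the $\bu$'s at all. Computing it in $\w_{\ge i}$ with $x,c,x$ kept gives $g\ge1$.

So let $y_1$ be kept. The signs of $y_1$ and of the letters in $\br_0$ and $\br_1$ do not depend on the $\bu$'s. The root of $y_2$, or of a letter of $\br_2$, has the form $u_0r_0\,y\,u_1\rho$. Here $\rho$ is supported in the columns $\ge i+1$ and does not depend on the $\bu$'s. Put $\theta=u_0\,y\,u_1e_y$.
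\begin{itemize}
\item If $u_1$ does not involve $x$, or $y$ is not in the support of $\rho$, then the sign is that of $r_0y\rho$.
\item Otherwise, if $\rho=\pm e_y$, the sign is that of $\pm\theta$.
\item In the remaining case $yu_1\rho$ is supported on both sides of $y$, hence also at $y$, because supports are connected. The sign is then that of $\rho$.
\end{itemize}
Thus $g$ depends on the $\bu$'s only through which of three cases holds: $u_1$ does not involve $x$; it does and $\theta<0$; or it does and $\theta>0$.

In $\w_{\ge i}$ these cases are realized, respectively, by a zero at $x_2$, a zero at $c$, and no zero among $x,c,x$. These choices contribute $1$, $1$ and $0$. Since $\w_{\ge i}$ is Deodhar, we get $g\ge0$. This suffices if $\bu_0\bu_1$ has a zero. If it has none, then $u_1$ involves $x$. Also $\theta>0$, for otherwise zeros at the last two letters of $\w_{\le i+1}$ would give weight $0$. So we are in the third case, and $g\ge1$.

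\smallskip
(c) As there is no hexagon, column $i-1$ has no cell above $x_3$, and column $i+2$ has none below $y_1$. Hence $\w=\bu\br$, where $\bu$ consists of $x_1,y_1,x_2$ and the columns $<i$, while $\br$ consists of $y_2,x_3,y_3$ and the columns $>i+1$. Moreover $\w_{\le i}=\bu\,d\,y\,x$ and $\w_{\ge i+1}=y\,x\,c\,\br$, with $c$ and $d$ in columns $i-1$ and $i+2$. In particular $\bu$ and $\br$ are Deodhar.

Take a mask of weight $f$ on $\bu$ and one of weight $g$ on $\br$. Write $u=u'k$ and $r=k'r'$, where $k,k'\in\langle x,y\rangle\cong S_3$, and neither $x$ nor $y$ is a right descent of $u'$ or a left descent of $r'$. Lengths add in every product $u'k''r'$ with $k''\in\langle x,y\rangle$. Hence $H_uH_r$ and $H_kH_{k'}$ have the same degree $\kappa$ in $v^{-1}$. By (\ref{deo}) it is enough to show that $f+g>\kappa$ unless both masks have no zeros.

The relation $H_s^2=1+(v^{-1}-v)H_s$ gives $\kappa\le\min(\ell(k),\ell(k'))$. It also gives $\kappa\le1$ if neither $k$ nor $k'$ is $xyx$. If the mask on $\bu$ has no zero, then $k=1$ and $\kappa=0$, and similarly for $\br$. So we may assume $f,g\ge1$.

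If $k=xyx$, making zeros of the last three letters of $\bu\,d\,y\,x$ gives weight $f+1-2$. Hence $f\ge2$. Symmetrically, $k'=xyx$ implies $g\ge2$. According as neither, one or both of $k,k'$ equal $xyx$, we obtain that $f+g-\kappa$ is at least $2-1$, $3-2$ or $4-3$. \qed

\subsection{Zigzags.}

\begin{lem}\label{zigzag}
A zigzag satisfying {\rm(ii)} is Deodhar.
\end{lem}

\pf Put $s_1=a$ and $s_m=a'$. Up to reversal and renaming, the zigzag is a factor of $\bp\tau$, where
\[\bp=s_1\cdots s_{m-1}\,b'\,s_m\,s_{m-1}\cdots s_1,\qquad\tau=b\,s_2\cdots s_m.\]
Fix a proper mask on $\bp\tau$. Each column has two letters in $\bp$, and so has a {\it type} $00$, $01$, $10$ or $11$, where $1$ means kept. Call the columns of type $00$ {\it barriers}, and the maximal intervals of other columns {\it blocks}. Let $p_i$ be the product of the kept letters of $\bp$ in the columns $\ge i$, so that $p=p_1$.

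A zero of $\bp$ in column $i$ is negative exactly when $i<m$, the type is $10$, and $p_{i+1}$ does not involve column $i+1$. The last condition says that column $i$ is followed by some columns of type $11$ (possibly none) and then by a barrier. So if a block contains $\mu$ positive and $\nu$ negative zeros of $\bp$, then $\nu\le1$, and $\nu=1$ only if a barrier follows the block.

Next we bound the number of right descents $s_i$ of $p$ with $i$ and $i-1$ in the block. By (M2), $pe_{s_i}$ and $p_{i-1}e_{s_i}$ have the same sign. There are three cases for column $i-1$.
\begin{itemize}
\item Type $10$. A descent requires $p_ie_{s_i}<0$. Then $p_i$ involves column $i$, so the zero in column $i-1$ is positive. Charge the descent to this zero.
\item Type $01$. The root has coefficient $1$ at $s_{i-1}$, so there is no descent.
\item Type $11$. A descent requires $p_is_ie_{s_{i-1}}=e_{s_{i-1}}$, so $p_is_i$ does not involve column $i$. Then column $i$ has type $01$, or has a negative zero. Charge the descent to the zero in column $i$.
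\end{itemize}
No zero is charged twice. Hence a block contains at most $\mu+\nu+1$ descents $s_i$ with $i\ge2$. It contains at most $\mu+\nu$ if it begins at column $1$.

The first zero of $\tau$ is positive. If $\tau$ has consecutive zeros in columns $i<j$, then the root of the second is $p(e_{s_{i+1}}+\dots+e_{s_j})$. If this is negative, then $[i+1,j]$ contains a descent of $p$ and no barrier. So a block contains no more negative zeros of $\tau$ than descents. The zero of $\tau$ preceding the first negative one in a block is positive, and it lies in that block or in the barrier just before it.

Assign to each block its own zeros in $\bp$ and $\tau$, the two zeros of $\bp$ in the barrier just after it, and any zero of $\tau$ in the barrier just before it. All unassigned zeros are positive. Let $\beta=2$ if a barrier follows the block and $\beta=0$ otherwise, so that $\beta\ge2\nu$.

If the block contains a negative zero of $\tau$, its total is at least
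\[(\mu-\nu)+\beta+1-(\mu+\nu+1)=\beta-2\nu\ge0,\]
and at least $1$ if it begins at column $1$. If it contains no such zero, its total is nonnegative, and is positive as soon as any zero is assigned to it.

If column $1$ is a barrier, there are unassigned zeros. Otherwise some zero is assigned to the first block, since the mask is proper. In both cases the weight is positive. \qed

\subsection{Proof of Theorem~\ref{class}.}
{\it Necessity.} In either word of (ii), make zeros of the two middle fork letters and of the last two letters. The weight is $2-2=0$. A zigzag violating (i) also violates (ii), so we may assume that $\w$ is not a zigzag.

Suppose that (i) fails, and take the convex hull of four consecutive cells of column $i$. Consider either side of this column. If the next column is inner, the hull has three cells in it and two cells in the column beyond; delete these two. If the next column is a fork, the hull contains $a,b,a$ up to renaming; delete $b$. If $r$ letters have been deleted in all, then $6+r$ letters remain in columns $i-1,i,i+1$. They lie in a subgroup of type $A_3$, whose longest element has length $6$, and they commute with the other remaining letters. So (M3) applies.

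Suppose that (i) holds and (iii) fails at column $i$. Take the convex hull of the two flanks. If $i=3$, add a third cell of the left fork, and do likewise on the right if $i=m-2$. This factor has two cells in column $i$; delete them. Up to reversal and renaming, on the left side there remains
\[aba\quad(i=2),\qquad s_2\,a\,s_2\,b\,s_2\,a\quad(i=3),\qquad s_{i-1}s_{i-2}\,c\,s_{i-1}s_{i-2}s_{i-1}\quad(i\ge4),\]
with $c$ in column $i-3$. The first word is not reduced. From the second delete $b$, and from the third delete $c$. This leaves five letters of type $A_2$, from which at least two more must be removed. Thus on each side the forced deletions exceed our own by one, and (M3) applies.

\smallskip
{\it Sufficiency.} Conditions (i)--(iii) pass to factors. So by induction we may assume that all proper factors of $\w$ are Deodhar. By Lemma~\ref{zigzag} we may assume that $\w$ is not a zigzag. We use the symmetries of the graph and reversal freely.

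\smallskip
\noindent{\bf Case 1.} The columns $\le j$ form a factor $\pi_j$, for some $j\ge1$. Take $j$ maximal.

If $j=m-1$, then by (ii) there is at most one cell on one side (above or below) of the peak, and Lemma~\ref{peel}(b) applies. Let $j<m-1$. The cells above $\pi_j$ and the cells below it run outwards along two diagonals, one column at a time. If there are at most two on one side, Lemma~\ref{peel}(b) applies. Otherwise columns $j+1$, $j+2$, $j+3$ have heights $2$, $3$, $4$, and by (i) the last of them is a fork. Replacing $\pi_j$ by a single letter then gives a heap of type $D_5$, so Lemma~\ref{peel}(c) applies.

From now on there is no such peak on either side. Hence all inner columns are regular.

\smallskip
\noindent{\bf Case 2.} There is a hexagon.

By (iii) we may assume that its left flank is shielded. So columns $1$ and $2$ read $s_2\,a\,s_2\,b\,s_2$. Since $h_3\le3$, we may assume that column $3$ has no cell above the last $s_2$. Then $\w=\bu\,b\,s_2$, and Lemma~\ref{peel}(a) applies.

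\smallskip
\noindent{\bf Case 3.} There is no hexagon.

Call a column {\it interior} if there are cells on both sides of it. By Lemma~\ref{cut}(a) we may assume that all interior heights are $2$ or $3$. By Lemma~\ref{cut}(c) we may assume that no two adjacent ones equal $3$. If two adjacent ones equal $2$, then Lemma~\ref{cut}(b) applies, unless one of the two factors in it is $\w$ itself. In that event $\w$ has the form $\bu\,d\,y$ with $d$ occurring once, and Lemma~\ref{peel}(a) applies. Since heights $3,2,3$ form a hexagon, we are left with sequences of interior heights which are factors of $2,3,2$.

If this sequence begins with $2,3$, then the preceding column has at most two cells. If it has two, it is a fork, one of its letters is an extremal cell, and Lemma~\ref{peel}(a) applies. So we may assume that it has one cell. Thus, if there are at least two interior columns, $\w$ is of type $A_5$ or $D_5$.

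If there is at most one interior column, then $\w$ is of type $D_4\subset D_5$, unless $m=3$ and all five generators occur. In this last situation, if $h_2=2$, one of the forks has just two cells, and Lemma~\ref{peel}(a) applies. If $h_2=3$, then $\w$ is $s_2\,aa'\,s_2\,bb'\,s_2$ with at most one further letter at each end. The automorphism of $\wt D_4$ which exchanges $b$ and $a'$ turns it into a zigzag satisfying (ii). \qed

\section{Enumeration of Deodhar elements}\label{enumeration}

\subsection{Relations among the generating functions.}
We build a heap which is not a zigzag from left to right, regarding peaks as single cells. The {\it state} of an inner column is its height, with one prime for each of its gaps that has a left flank. The possible states are $0,1,2,2',3,3',3''$.

For a state $\sigma$, let $[z^k]F_\sigma$ be the number of ways to complete the heap with $k$ more inner columns and the right fork. The completions must satisfy (i)--(iii), where for the moment all left flanks are treated as exposed.

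The next column, if it has height $1$, may be an ordinary cell or a right peak. So it contributes
\[Y=F_1+\frac1{1-z}.\]
A gap with a left flank may receive a right flank only if the latter is shielded. In that case the next column has height $3$. It is followed either by a fork with two cells ($2$ ways), or by a column of height $2$ and a right peak. Such endings contribute
\[K=2z+z^2+z^3+\cdots.\]
The constant terms below count the fillings of a fork adjacent to the given column which create no hexagon. Listing the possible next steps gives
\begin{equation}\label{system}
\left|\begin{array}{lcl}
F_0&=&4+z(F_0+Y),\\
F_1&=&9+z(F_0+2Y+F_2),\\
F_2&=&9+z(Y+2F_2+F_3),\\
F_{2'}&=&7+z(Y+2F_2)+K,\\
F_3&=&8+z(F_{2'}+2F_{3'}),\\
F_{3'}&=&4+z(F_{2'}+F_{3'})+K,\\
F_{3''}&=&2+zF_{2'}+2K.
\end{array}\right.
\end{equation}
These relations determine the series one coefficient at a time. Substitution shows that the solution has the following coefficients.
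\[\begin{array}{|l|rrrrrrr|c|}\hline
&1&z&z^2&z^3&z^4&z^5&z^6&z^k\ (k\ge7)\\ \hline\hline
\Delta F_0&4&-10&8&-3&-9&3&1&\phantom{-}0\\
\Delta F_1&9&-21&19&-19&-5&-3&-5&-4\\
\Delta F_2&9&-18&4&6&-22&-3&-3&-4\\
\Delta F_{2'}&7&-12&4&-13&6&-15&-2&-4\\
\Delta F_3&8&-33&54&-48&9&10&3&\phantom{-}4\\
\Delta F_{3'}&4&-11&10&-5&-14&13&3&\phantom{-}4\\
\Delta F_{3''}&2&-1&-12&20&-29&24&1&\phantom{-}4\\ \hline
\end{array}\]

\subsection{The sequence $\delta$.}
To the right of an empty column, $k$ inner columns and a fork carry an arbitrary Deodhar heap of type $D_{k+2}$. Hence $F_0=\sum\delta_{k+2}z^k$, and the first row of the table proves Theorem~\ref{main}(a). \qed

\subsection{The sequence $\wt\delta$.}
We give a heap of type $\wt D_n$ the weight $z^{n-4}$. There are four contributions.

\smallskip
{\it Column $2$ is not in a peak.} Sorting the fillings of the left fork by the state they produce in column $2$, we obtain
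\[4F_0+9F_1+7F_2+2F_{2'}+2F_3+4F_{3'}+2F_{3''}.\]

{\it Column $2$ is in a peak.} A left peak ending in column $j\ge2$ contributes $z^{j-2}(F_1+6)$. Indeed, when $j=m-1$ the right fork has $15$ fillings satisfying (ii), instead of $9$. A right peak reaching column $2$ contributes $15$ for every $n$. The total is $(F_1+21)/(1-z)$.

\smallskip
{\it Shielded left flanks.} At most one column has shielded left flanks, and the configurations leading up to it are counted by $K$. It is reached by a down step, or by one of the two level steps. It may then be continued as if its state had no prime. So we must add
\[K\,(F_2-F_{2'}+2F_3-2F_{3'}).\]

{\it Zigzags.} Up to reversal, those satisfying (ii) are the words
\[s_j\cdots s_2\,ab\,s_2\cdots s_{m-1}\,a'b'\,s_{m-1}\cdots s_k,\qquad2\le k\le j\le m-1,\]
with an optional $a'$ or $b'$ in front if $j=m-1$, and an optional $a$ or $b$ at the end if $k=2$. Their number is
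\[2\Bigl(\tbinom{n-2}2+4(n-3)+4\Bigr)=(n-2)(n+5).\]

Adding the four contributions and using the table, we find
\begin{align*}
\Delta(z)\sum_{k\ge0}\wt\delta_{k+4}z^k={}&258-666z+468z^2-218z^3-397z^4+242z^5\\
&+152z^6+204z^7+\sum_{k\ge8}(4k^2+2k-5)z^k.
\end{align*}
With $k=n-4$ this gives Theorem~\ref{main}(b), including the initial values. \qed

\subsection{Types $\wt B$ and $\wt C$.}
The set of heaps does not depend on the edge labels. The graph of $\wt C_n$ is that of $A_{n+1}$ with its two end edges labelled $4$. The end generators occur at most once in a heap, so Lemma~\ref{labels} gives $N(\wt C_n)=\alpha_{n+2}$.

The graph of $\wt B_n$ is that of $D_{n+1}$ with the edge at $a'$ labelled $4$. By Lemma~\ref{structure}, the only heap in which $a'$ occurs twice is $a'\pi_{m-1}a'$. This heap is Deodhar for either label: its last letter is negative only if $\pi_{m-1}$ is inactive, and then $\pi_{m-1}$ contributes at least $2$. Lemma~\ref{labels} applies to all other heaps. This proves Theorem~\ref{main}(c). \qed

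\subsection{The sequence $\wt\alpha$.}
In type $\wt A_{n-1}$, $n\ge3$, the $n$ columns form a cycle. By \cite[\S2]{BJN}, adjacent columns of a heap always interlace. Moreover, heaps correspond bijectively to the closed walks with $n$ up, down and level steps, other than those made of a single kind of level step at a positive height.

Call a walk {\it hexagon--free} if its heights are at most $3$, it has no consecutive heights $3,2,3$, and it has no two consecutive level steps of different kinds at height $3$. In type $A$ this is the condition of Theorem~\ref{class}.

\begin{thm}\label{affA}
A heap of type $\wt A_{n-1}$ is Deodhar if and only if its walk is hexagon--free and $h_i+h_{i+1}\le2$ for some $i$.
\end{thm}

\pf If $h_i+h_{i+1}\le2$, then both heights are at most $1$. By Lemma~\ref{labels} we may erase the edge between these columns. The heap becomes one of type $A_n$, which is Deodhar exactly when the walk is hexagon--free.

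Suppose now that $h_i+h_{i+1}\ge3$ for all $i$. We show that the heap is not Deodhar. Pass to a minimal factor with the same property. Removing an extremal cell destroys the property, so each extremal cell lies in a column of height $2$ next to one of height $1$.

Some column of greatest height contains a maximal cell. Hence all heights are $1$ or $2$, and the heights $1$ occur in $r\ge1$ isolated columns. In a run of height $2$, two consecutive level steps of different kinds would give an extremal cell in a column with both neighbors of height $2$. So each of the $r$ runs has the form $(s_p s_{p+1}\cdots s_q)^2$, or its reverse.

This word is not reduced. Indeed, $c=s_p\cdots s_q$ satisfies $cs_i=s_{i+1}c$ for $p\le i<q$, so that $c^2=s_{p+1}\cdots s_q\,(cs_q)$. Deleting the $r$ single cells, we conclude by (M3). \qed

\smallskip
Split the state $3'$ in two, according to the kind of level step leading to it. The hexagon--free closed walks are then counted by $\operatorname{tr}M^n$, where the transition matrix on the states $0,1,2,2',3$ and the two states $3'$ is
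\[M=\left(\begin{smallmatrix}
1&1&0&0&0&0&0\\
1&2&1&0&0&0&0\\
0&1&2&0&1&0&0\\
0&1&2&0&0&0&0\\
0&0&0&1&0&1&1\\
0&0&0&1&0&1&0\\
0&0&0&1&0&0&1
\end{smallmatrix}\right).\]
Those with $h_i+h_{i+1}\ge3$ for all $i$ are counted by $\operatorname{tr}M_*^n$, where $M_*$ is obtained by removing the state $0$ and the two loops at the state $1$. Expanding the determinants gives
\begin{align*}
\det(I-zM)&=(1-z)\Delta(z),\\
\det(I-zM_*)&=(1-z)(1-3z+z^2-z^3-3z^4-z^5).
\end{align*}
Exactly two of the remaining walks do not come from heaps, namely those made of one kind of level step at height $1$. Hence $\wt\alpha_n=\operatorname{tr}M^n-\operatorname{tr}M_*^n-2$. This completes the proof of Theorem~\ref{main}. \qed

\section{Extensions and Further Discussion}\label{extensions}

\subsection{Graphs with a growing path: proof of Theorem~\ref{tails}.}
Let column $i$ consist of $s_i$, for $i\ge0$. Every gap of a column $i\ge1$ contains a cell of column $i-1$, since otherwise nested gaps would run off the end of the path. So each slot of column $i\geq0$ holds at most one cell of column $i+1$.

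\smallskip
\noindent{\bf Step 1: finiteness.} Let $G$ have a longest element, of length $\ell_0$, and let a Deodhar heap have $k$ letters in $G$. Deleting column $1$, which has at most $h_0+1$ cells, we get $k-\ell_0\le h_0$ from (M3). Each gap of $s_0$ contains another letter of $G$, so $h_0-1\le k-h_0\le\ell_0$. Thus $k\le2\ell_0+1$. Since $h_i\le h_0+i$, the number $N(G_n)$ is finite.

It remains to prove the last assertion of the theorem. The inequality $c_4>0$ then follows from $N(G_n)\ge\alpha_{n+1}$. There are finitely many possibilities for the restriction of the heap to $G\cup\{s_1\}$, and we fix one. We allow the path to be infinite, and count finite heaps by their last occupied column. It suffices to show that the generating function is rational, with denominator dividing $(1-z)^g\Delta(z)$ for some $g$.

\smallskip
\noindent{\bf Step 2: loose gaps.} Call a gap of column $i\ge1$ {\it loose} if it contains at least two cells of column $i-1$. Let $\lambda_i$ be the number of loose gaps. Column $i+1$ may occupy any set of slots of column $i$ which includes all gaps that are not loose.

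Each loose gap of column $i+1$ contains an unoccupied gap of column $i$, so $\lambda_{i+1}\le\lambda_i$. If $\lambda_{i+1}=\lambda_i>0$, then no loose gap is occupied, and $h_{i+1}\le h_i+1-\lambda_i$. Hence, as long as $\lambda>0$, the pair $(\lambda,h)$ decreases lexicographically at every step, with one exception. In the exceptional step $\lambda=1$, the loose gap is unoccupied, and both outer slots are occupied. Call this a {\it parallel} step.

Let $e$ be the first column without loose gaps. Since $h$ grows by at most $1$ per step, the number of non--parallel steps before column $e$ is bounded. So the possible {\it heads} $\w_{\le e+5}$ fall into finitely many families. Each family is parametrized by the lengths $(r_1,\dots,r_g)$ of its runs of parallel steps, and within it $e-\sum r_i$ is constant.

\smallskip
\noindent{\bf Step 3: beyond the head.} All columns from $e$ on are regular. A hexagon centered in a column $\ge e+2$ therefore spans the ordinary hexagon of type $A_7$, which is not Deodhar.

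Suppose that there is no such hexagon. Then the heights from column $e+2$ on are at most $3$. Among columns $e+2,\dots,e+5$ there is one of height at most $1$, or there are two adjacent ones of equal height $2$ or $3$. We apply Lemma~\ref{cut} there. The left factor lies in the head, and the right factor is a hexagon--free heap of type $A$.

Thus $\w$ is Deodhar if and only if its head is Deodhar and no hexagon is centered in a column $\ge e+2$. The continuations of a Deodhar head are counted by the matrix $M$. So such a head contributes $z^e$ times a Laurent polynomial divided by $(1-z)\Delta(z)$. The Laurent polynomial is the same for all heads in a family.

\smallskip
\noindent{\bf Step 4: lengthening a run.} We claim that a head which is not Deodhar remains so when a long parallel run is lengthened by one step.

Along the run, let $k$ cells of each column lie below the loose gap and $l$ above it. The lower cells form $k$ chains $\cdots s_{i+1}s_i\cdots$, and the upper cells form $l$ chains $\cdots s_is_{i+1}\cdots$. Choose a column $j$ well inside the run. Cut the $r$th lower chain between columns $j-k+r-1$ and $j-k+r$, and the $r$th upper chain between columns $j-r$ and $j-r+1$, numbering the chains from the bottom in each group.

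This factors the head as $\br_1\bu\br_2$. Here $\bu$ contains everything to the left of the cuts and has no letter $s_i$ with $i\ge j$, while $\br_1$ lies in the columns $>j-k$ and $\br_2$ in the columns $>j-l$. The lengthened head is
\[\br_1^+\,(s_{j-k+1}\cdots s_j)\,\bu\,(s_j\cdots s_{j-l+1})\,\br_2^+,\]
where $^+$ raises all indices by one. Extend a given mask by keeping the new letters.

Let $\iota_p$ be the linear map which fixes the simple roots to the left of $s_p$, sends $e_{s_p}$ to $e_{s_p}+e_{s_{p+1}}$, and sends $e_{s_i}$ to $e_{s_{i+1}}$ for $i>p$. It preserves signs and the bilinear form. Consequently it commutes with the generators to the left of $s_p$, and $s_{i+1}\iota_p=\iota_ps_i$ for $i>p$. Also $s_p\iota_{p-1}=\iota_p$.

The right--hand new chain therefore turns $\iota_{j-l}$ into $\iota_j$, and the left--hand one turns $\iota_j$ into $\iota_{j-k}$. It follows that the root of every old letter is replaced by its image under $\iota_{j-k}$. The weight is unchanged, which proves the claim.

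Split each family into finitely many, so that all the parameters which vary are large. The parameter vectors of the heads which are not Deodhar then form an upper set. By Dickson's lemma this set is a finite union of translated orthants. By inclusion--exclusion, the sum of $z^e$ over the Deodhar heads in a family is a polynomial divided by a power of $1-z$. Together with Step~3, this proves Theorem~\ref{tails}. \qed

\subsection{Further Discussion.}
The exceptional finite Weyl groups are treated in \cite{BJ}. On a path with at most five vertices, with any labels, Lemma~\ref{peel}(a) reduces every heap to a smaller one, except the heap with heights $1,2,3,2,1$. Hence $N(I_2(r))=N(\wt A_1)=5$ for $r\geq3$, $N(H_3)=N(\wt G_2)=14$ and $N(H_4)=42$.

In $\wt F_4$ the exceptional heap is $\bu\,c\,t\,t'$, where $c$ occurs only once, $t$ occurs once in $\bu$, and the edge $tt'$ has label $4$. No subword of $\bu$ has both $t$ and $t'$ as right descents, so $ctt'$ always contributes at least $0$. If $\bu$ has no zero, all three letters are positive. Hence this heap is Deodhar too, and $N(\wt F_4)=132$.

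Among the irreducible finite and affine Coxeter groups, this leaves $\wt E_6$, $\wt E_7$ and $\wt E_8$. By Theorem~\ref{tails} each has finitely many Deodhar elements, but we have not determined these three numbers. Nor does the proof of that theorem give the constants $c_i$ and the polynomial $P$ explicitly. It would be interesting to find them for the family $E_n$, and to know for which graphs $P$ vanishes, as it does in types $A$, $B$ and $D$.

\end{document}
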